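\documentclass[leqno,a4paper,12pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}

\allowdisplaybreaks[4]

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb{C}}}
\def\R{{\mathbb{R}}}
\def\N{{\mathbb{N}}}
\def\Z{{\mathbb{Z}}}
\def\Ex{{\mathbb{E}}}
\def\Prob{{\mathbb{P}}}
\def\cA{{\mathcal{A}}}
\def\cB{{\mathcal{B}}}
\def\cK{{\mathcal{K}}}
\def\cO{{\mathcal{O}}}
\def\sE{{\mathsf{E}}}
\def\sF{{\mathsf{F}}}
\def\sH{{\mathsf{H}}}
\def\sS{{\mathsf{S}}}
\def\be{{\mathbf{e}}}
\def\bk{{\mathbf{k}}}
\def\bv{{\mathbf{v}}}
\def\hbv{{\hat{\mathbf{v}}}}
\def\bx{{\mathbf{x}}}
\def\by{{\mathbf{y}}}
\def\one{{\mathbf{1}}}
\def\ua{{\uparrow}}
\def\da{{\downarrow}}
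\def\la{{\lambda}}
\def\eps{{\varepsilon}}
\def\G{{\Gamma}}
\def\D{{\Delta}}
\def\s{{\sigma}}
\def\<{{\langle}}
\def\>{{\rangle}}
\def\Tr{\mathop{\mathrm{Tr}}\nolimits}
\def\Mat{\mathop{\mathrm{Mat}}\nolimits}

\begin{document}

\title{A positivity proof of the superconducting phase\\
in the BCS model with imaginary magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the main theorem of
[Y.~Kashima, J. Math. Sci. Univ. Tokyo 28 (2021), 181--398]. The theorem
determines the free energy density, the spontaneous symmetry breaking
and the off-diagonal long range order of the reduced BCS model in an
imaginary magnetic field. In place of Grassmann integration and
multi-scale analysis we use a cone of operators on which the trace
twisted by the imaginary field is positive. This reduces the problem to
an estimate on products of $2\times 2$ matrices. The argument works for
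every attractive coupling constant and needs no infrared condition on
the dispersion relation. It also shows that the four-point function has
an infinite-volume limit on the phase boundary.
\footnote[0]{\textit{Keywords and phrases.} Reduced BCS model, imaginary
magnetic field, symmetry breaking, long range order, positivity, normal
ordering}
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Introduction}

Each Cooper pair in the reduced Bardeen-Cooper-Schrieffer (BCS) model
(\cite{BCS}) interacts equally with all the others, so mean-field theory
is expected to be exact in infinite volume. For self-adjoint Hamiltonians
this has been established by approximating Hamiltonians (\cite{Bo}), by
large deviations (\cite{DP}) and by variational analysis of states
(\cite{BP}). A short treatment of the ground state energy appeared
recently in \cite{HP}. These methods work with positive states. When an
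imaginary magnetic field $i\theta\sS_z$ is added, the thermal average is
no longer a state, and it is not even obvious that the partition function
is non-zero.

Kashima studied this non-Hermitian model in three papers, which treat a
non-degenerate Fermi surface (\cite{K1}), a degenerate one (\cite{K2})
and an empty one (\cite{K3}). He obtained the free energy density and
proved spontaneous symmetry breaking (SSB) and off-diagonal long range
order (ODLRO). His proofs, which are the only earlier ones we know of,
expand a Grassmann integral around mean-field theory. They therefore need
a small coupling constant. The achievement of \cite[Theorem 1.3]{K2} is
that the smallness condition is uniform at low temperature. This is
reached by a multi-scale infrared integration built on the tree
expansions and determinant bounds of \cite{K1}.

In this paper we prove all the claims of \cite[Theorem 1.3]{K2} by upper
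and lower bounds on the partition function. Nothing is expanded around
mean-field theory. Hence no smallness condition arises, and the question
of its uniformity disappears. We use no result of \cite{K1}, \cite{K2} or
\cite{K3}, and our tools are textbook facts about matrices, convex
functions and independent random variables.

The mechanism is as follows. In a real eigenbasis of the hopping matrix
the interaction moves pairs between one-particle levels and leaves singly
occupied levels alone. The imaginary field only gives the two singly
occupied states of a level the total weight $2\cos(\beta\theta/2)$, which
may be negative. Consider one term of the Dyson series. If the
interaction touches a level, its singly occupied states drop out and its
contribution is non-negative. An untouched level of energy $\la$
contributes
$$
2\cosh(\beta\la)+2\cos(\beta\theta/2)>0.
$$
So every term is non-negative. We may then discard terms to get a lower
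bound. For an upper bound we may replace the Hubbard-Stratonovich field
by its modulus, after which the Cauchy-Schwarz inequality shows that a
constant field is optimal. Positivity also supplies the convexity that
converts these bounds into limits of correlation functions.

Several of these ideas have a history. The pair operators are Anderson's
pseudo-spins (\cite{A}), and the decoupling of singly occupied levels is
familiar from Richardson's solution (\cite{R}). That an imaginary spin
imbalance creates no sign problem for attractive fermions was pointed out
by Braun et al.\ \cite{Br}, who also studied the corresponding mean-field
potential. This fact is a relative of Lieb's spin reflection positivity
(\cite{Li}). The Hubbard-Stratonovich transformation in the pair channel
underlies \cite{Le1} and Kashima's papers. Positive path expansions with
a time-independent optimizer were used for Hermitian mean-field models in
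\cite{AD} and \cite{CCIL}. Lehmann \cite{Le2} proved the optimality of
constant pair fields for an attractive delta interaction by Hadamard's
inequality. Our lower bound imitates the change of measure in Cram\'er's
theorem, and Lemma \ref{lem_normal} is modeled on the bosonic identity
$e^{xa^*a}={:}e^{(e^x-1)a^*a}{:}$. What we add is an order relation under
which that identity survives as an inequality for the twisted trace, and
the resulting derivation of the infinite-volume limits.

The next subsection states the theorem. Section \ref{sec_formulation}
rewrites the model in terms of pair operators and introduces the order
relation. Section \ref{sec_estimation} contains the two bounds on the
partition function. Section \ref{sec_proof} derives the correlation
functions from them and finishes the proof.

\subsection{The model and the main result}\label{subsec_model}

We follow the setting of \cite{K2}. Fix $b,d\in\N$, a basis
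$\bv_1,\dots,\bv_d$ of $\R^d$ and its dual basis $\hbv_1,\dots,\hbv_d$.
For $L\in\N$ put
\begin{align*}
&\G:=\sum_{j=1}^d\{0,\dots,L-1\}\bv_j,
&&\G^*:=\frac{2\pi}{L}\sum_{j=1}^d\{0,\dots,L-1\}\hbv_j,\\
&\G_\infty:=\sum_{j=1}^d\Z\bv_j,
&&\G_\infty^*:=\sum_{j=1}^d[0,2\pi]\hbv_j .
\end{align*}
Let $D_d$ be the reciprocal of the volume of $\G^*_\infty$, and let
$\cB:=\{1,\dots,b\}$. Sites are written $X=(\rho,\bx)$ and
$Y=(\eta,\by)$ with $\rho,\eta\in\cB$. The annihilation operators
$\psi_{X\ua}$, $\psi_{X\da}$ $(X\in\cB\times\G)$ act on the Fermionic
Fock space and are extended periodically to $X\in\cB\times\G_\infty$.

Let $E:\R^d\to\Mat(b,\C)$ be continuous and satisfy
\begin{align}
E(\bk)=E(\bk)^*=\overline{E(-\bk)}=E(\bk+2\pi\hbv_j),\quad
(\forall\bk\in\R^d,\ j\in\{1,\dots,d\}).\label{eq_E}
\end{align}
For $U<0$ and $\gamma\ge0$ define, with $X,Y$ summed over $\cB\times\G$,
\begin{align*}
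&\sE(X,Y):=\frac1{L^d}\sum_{\bk\in\G^*}e^{i\<\bx-\by,\bk\>}E(\bk)(\rho,\eta),\\
&\sH:=\sum_{X,Y}\sE(X,Y)(\psi_{X\ua}^*\psi_{Y\ua}+\psi_{X\da}^*\psi_{Y\da})
+\frac U{L^d}\sum_{X,Y}\psi_{X\ua}^*\psi_{X\da}^*\psi_{Y\da}\psi_{Y\ua},\\
&\sS_z:=\frac12\sum_X(\psi_{X\ua}^*\psi_{X\ua}-\psi_{X\da}^*\psi_{X\da}),\qquad
\sF:=\gamma\sum_X(\psi_{X\ua}^*\psi_{X\da}^*+\psi_{X\da}\psi_{X\ua}).
\end{align*}
Throughout, $\beta>0$ and $\theta\in\R$ satisfy
$\beta\theta/2\notin\pi(2\Z+1)$, and we write
\begin{align*}
g:=|U|,\quad c:=\cos\frac{\beta\theta}2\in(-1,1],\quad
\<A\>_\gamma:=\frac{\Tr(e^{-\beta(\sH+i\theta\sS_z+\sF)}A)}
{\Tr e^{-\beta(\sH+i\theta\sS_z+\sF)}}.
\end{align*}
The limits are expressed through the following continuous functions of
$\la\in\R$ and $u\ge0$.
\begin{align*}
&z(\la,u):=2c+2\cosh(\beta\sqrt{\la^2+u^2}),
&&G(\la,u):=\frac{2\sinh(\beta\sqrt{\la^2+u^2})}{z(\la,u)\sqrt{\la^2+u^2}},\\
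&I(u):=D_d\int_{\G_\infty^*}d\bk\,\Tr G(E(\bk),u),
&&\Phi_\rho(u):=\frac{uD_d}2\int_{\G_\infty^*}d\bk\,G(E(\bk),u)(\rho,\rho).
\end{align*}
The gap equation is $I(\D)=2/g$. It is the stationarity condition, at
$\kappa=0$, of
\begin{align}
f(u):=-\frac{u^2}g+2\kappa u+\frac{D_d}\beta\int_{\G_\infty^*}d\bk\,
\Tr\log z(E(\bk),u),\quad(\kappa\ge0).\label{eq_f}
\end{align}

\begin{lemma}\label{lem_gap}
If $I(0)\ge2/g$, the gap equation has exactly one solution $\D\ge0$.
Otherwise it has none, and we set $\D:=0$. The function $f$ has a unique
maximum point $u_*$ in $[0,\infty)$. This point satisfies $f'(u_*)=0$,
depends continuously on $(g,\kappa)$, and equals $\D$ when $\kappa=0$.
\end{lemma}

\begin{proof}
The function
$$
\frac{x(c+\cosh x)}{\sinh x}=(1+c)\frac x2\coth\frac x2+(1-c)\frac x2\tanh\frac x2
$$
increases strictly to $\infty$ on $[0,\infty)$. So $I$ decreases strictly
to $0$, which settles the gap equation. We have
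\begin{align}
f'(u)=2\kappa+u\left(I(u)-2/g\right).\label{eq_f_prime}
\end{align}
Thus $f'(u)/u$ is strictly decreasing on $(0,\infty)$ and eventually
negative, while $f'(0)\ge0$. This gives the uniqueness of $u_*$, the
equality $f'(u_*)=0$ and the value at $\kappa=0$. Continuity follows from
uniqueness, because $f$ is jointly continuous and $f(u)\to-\infty$ as
$u\to\infty$, locally uniformly in $(g,\kappa)$.
\end{proof}

\begin{theorem}\label{thm_main}
For every $U<0$, $\beta>0$ and $\theta\in\R$ with
$\beta\theta/2\notin\pi(2\Z+1)$ the following statements hold. In
particular, all the displayed limits exist.
\begin{enumerate}[(i)]
\item\label{item_positive}
$\Tr e^{-\beta(\sH+i\theta\sS_z+\sF)}\in\R_{>0}$ for all $L\in\N$ and
$\gamma\ge0$.
\item\label{item_energy}
\begin{align*}
&\lim_{L\to\infty}\left(-\frac1{\beta L^d}\log\Tr e^{-\beta(\sH+i\theta\sS_z)}\right)\\
&=\frac{\D^2}{|U|}-\frac{D_d}\beta\int_{\G_\infty^*}d\bk\,
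\Tr\log\left(e^{-\beta E(\bk)}z(E(\bk),\D)\right).
\end{align*}
\item\label{item_SSB} For $X=(\rho,\bx)\in\cB\times\G_\infty$,
$$
\lim_{\gamma\searrow0}\lim_{L\to\infty}\<\psi_{X\ua}^*\psi_{X\da}^*\>_\gamma
=\lim_{\gamma\searrow0}\lim_{L\to\infty}\<\psi_{X\da}\psi_{X\ua}\>_\gamma
=-\Phi_\rho(\D).
$$
\item\label{item_ODLRO} For $X=(\rho,\bx)$, $Y=(\eta,\by)\in\cB\times\G_\infty$,
$$
\lim_{\|\bx-\by\|\to\infty}\lim_{L\to\infty}
\<\psi_{X\ua}^*\psi_{X\da}^*\psi_{Y\da}\psi_{Y\ua}\>_0=\Phi_\rho(\D)\Phi_\eta(\D).
$$
\item\label{item_density}
$$
\lim_{L\to\infty}\frac1{L^{2d}}\sum_{X,Y\in\cB\times\G}
\<\psi_{X\ua}^*\psi_{X\da}^*\psi_{Y\da}\psi_{Y\ua}\>_0=\frac{\D^2}{U^2}.
$$
\item\label{item_gap}
Let $\la_{\min}(\bk)$ be the smallest modulus of an eigenvalue of
$E(\bk)$, and assume that
$\int_{\G^*_\infty}d\bk\,\la_{\min}(\bk)^{-2}=\infty$. Then there is
$\delta>0$, independent of $\theta$, such that $I(0)>2/|U|$ and $\D>0$
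whenever the distance from $\beta\theta/2$ to $\pi(2\Z+1)$ is less than
$\delta$.
\end{enumerate}
\end{theorem}

Claim \eqref{item_gap} concerns only the gap equation, so we dispose of
it now, much as in \cite{K2}. Since $\sinh x\ge x$ for $x\ge0$,
$$
I(0)\ge D_d\int_{\G_\infty^*}d\bk\,\frac{\beta}{c+\cosh(\beta\la_{\min}(\bk))}.
$$
As $E$ is bounded, $\cosh(\beta\la_{\min})-1$ is at most a constant times
$\la_{\min}^2$. By monotone convergence the right-hand side tends to
$\infty$ as $c\searrow-1$. Lemma \ref{lem_gap} then gives the claim.

\begin{remark}
Theorem \ref{thm_main} contains \cite[Theorem 1.3]{K2}. That theorem
assumes \eqref{eq_E}, smoothness of $E$, an upper bound on $|U|$ and a
list of infrared conditions. Among these are the existence of a function
$e(\bk)$ comparable to $\la_{\min}(\bk)$ and the divergence of
$\int d\bk\,(e(\bk)^2+\eps)^{-1}$ as $\eps\searrow0$. Together they imply
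the assumption in \eqref{item_gap}.
\end{remark}

\begin{remark}
On the phase boundary $I(0)=2/|U|$ we have $\D=0$. There \cite{K2} proves
\eqref{item_ODLRO} with $\limsup_{L\to\infty}|\cdot|$ in place of the
inner limit and leaves the existence of that limit open
(\cite[Remark 1.9]{K2}). The proof below makes no case distinction. It
also covers $\theta=0$ with a coupling strong enough to give $\D>0$,
which the method of \cite{K2} was not known to reach
(\cite[Remark 1.10]{K2}).
\end{remark}

\section{Formulation}\label{sec_formulation}

From now on $N:=bL^d$ and $\kappa:=\gamma/g$. We regard $g>0$ and
$\kappa\ge0$ as the independent parameters and drop the subscript of
$\<\cdot\>_\gamma$. The letter $C$ stands for positive constants that
depend only on $b,\beta,\theta,g,\kappa$ and $\sup_\bk\|E(\bk)\|$.

\subsection{Pair operators}\label{subsec_pair}

\begin{lemma}\label{lem_basis}
The matrix $\sE$ has an orthonormal basis of real eigenvectors
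$\varphi_1,\dots,\varphi_N$ such that $\varphi_j(X)^2\le2L^{-d}$. Its
eigenvalues $\la_j$ satisfy $|\la_j|\le\sup_\bk\|E(\bk)\|$, and for every
continuous $h:\R\to\R$,
\begin{align}
&\lim_{L\to\infty}\sum_{j=1}^Nh(\la_j)\varphi_j(X)\varphi_j(Y)
=D_d\int_{\G_\infty^*}d\bk\,e^{i\<\bx-\by,\bk\>}h(E(\bk))(\rho,\eta),
\label{eq_riemann}\\
&\lim_{L\to\infty}\frac1{L^d}\sum_{j=1}^Nh(\la_j)
=D_d\int_{\G_\infty^*}d\bk\,\Tr h(E(\bk)).\notag
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq_E}, $\sE$ is real and symmetric. It is diagonalized by the
waves $L^{-d/2}e^{i\<\bx,\bk\>}v(\rho)$, where $\bk\in\G^*$ and $v$ runs
through an orthonormal eigenbasis of $E(\bk)$. If $\bk=-\bk$ modulo the
periods, then $E(\bk)$ and $e^{i\<\bx,\bk\>}$ are real and we take $v$
real. The other momenta come in pairs $\{\bk,-\bk\}$. For such a pair we
choose the waves at $-\bk$ to be the complex conjugates of those at
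$\bk$, and pass to $\sqrt2$ times their real and imaginary parts. The sums
in \eqref{eq_riemann} equal $h(\sE)(X,Y)$ and $L^{-d}\Tr h(\sE)$. These
are Riemann sums for the integrals, whose integrands are continuous.
\end{proof}

We call $j\in\{1,\dots,N\}$ a level. Put
$a_{j\ua}:=\sum_X\varphi_j(X)\psi_{X\ua}$ and
$n_{j\ua}:=a_{j\ua}^*a_{j\ua}$, likewise for $\da$, and
$$
q_j:=a_{j\ua}a_{j\da},\qquad\s_j:=n_{j\ua}+n_{j\da}-1.
$$
Identify the Fock space with $(\C^4)^{\otimes N}$, so that even operators
of level $j$ act on the $j$-th factor only. We order the states of a
level as doubly occupied, empty, $\ua$, $\da$. Let $\cA$ be the algebra of
block matrices $m\oplus s$, where $m\in\Mat(2,\R)$ acts on the first two
states and the scalar $s\in\R$ on the last two. On one level,
$$
\s=\begin{pmatrix}1&0\\0&-1\end{pmatrix}\oplus0,\qquad
q^*=\begin{pmatrix}0&1\\0&0\end{pmatrix}\oplus0,\qquad
q=\begin{pmatrix}0&0\\1&0\end{pmatrix}\oplus0.
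$$
Define
$$
t(m\oplus s):=m_{11}+m_{22}+2cs,\qquad T:=t^{\otimes N}.
$$
Both functionals are cyclic. The operator $\sS_z$ commutes with every
$A\in\cA^{\otimes N}$, and $\Tr(e^{-i\beta\theta\sS_z}A)=T(A)$.

The field $\sF$ will be absorbed into the interaction by means of the
scalars $q_0:=\kappa L^d$ and $\la_0:=0$. For
$w=(w_0,\dots,w_N)\in[0,1]^{N+1}$ and $\one:=(1,\dots,1)$ set
\begin{align*}
&P_w:=\sum_{j=0}^Nw_jq_j,\qquad P:=P_\one,\qquad K_0:=\sum_{j=1}^N\la_j\s_j,\\
&K:=K_0-gL^{-d}P^*P,\qquad Z:=T(e^{-\beta K}).
\end{align*}
Since the $\varphi_j$ are real,
$\sum_X\psi_{X\da}\psi_{X\ua}=-\sum_{j=1}^Nq_j$. Hence
$\sH+\sF=K+\sum_j\la_j+g\kappa^2L^d$, and
\begin{align}
\Tr e^{-\beta(\sH+i\theta\sS_z+\sF)}=e^{-\beta(\sum_j\la_j+g\kappa^2L^d)}Z.
\label{eq_Z}
\end{align}

A single level in a constant pair field $u\ge0$ is described by
$$
B(\la,u):=z(\la,u)^{-1}e^{-\beta\la\s+\beta u(q+q^*)}\in\cA,\qquad
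t(B(\la,u))=1.
$$
We record two elementary facts. First,
\begin{align}
2c+2\cosh r\ge(1+c)\cosh r,\quad(\forall r\in\R).\label{eq_cosh}
\end{align}
Second, by Duhamel's formula,
\begin{align}
\|\partial_r^k\partial_y^le^{r\s+y(q+q^*)}\|\le e^{\sqrt{r^2+y^2}},\quad
(\forall r,y\in\R,\ k,l\ge0).\label{eq_duhamel}
\end{align}
In particular $B(\la,u)$ and its $u$-derivative are bounded by $C$. So
are its off-diagonal entry $\frac u2G(\la,u)$ and the $u$-derivative of
that entry.

\subsection{Positivity}\label{subsec_positivity}

A \emph{word} is a finite product of operators $q_j$, $q_j^*$ and
$e^{r\s_j}$ $(1\le j\le N,\ r\in\R)$. Let $\cK$ be the closed convex cone
generated by the words. It is closed under multiplication. Every word is
a tensor product of one-level words.

To reach the density correlations we will have to perturb $t$. Call a
functional $\chi$ on $\cA$ \emph{small} if
$$
\chi(m\oplus s)=\alpha m_{11}+\alpha's,\qquad
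\alpha,\alpha'\in\R,\quad|\alpha|,|\alpha'|\le\frac{1+c}8.
$$
For a family $\chi=(\chi_j)_{j=1}^N$ of small functionals put
$T_\chi:=\bigotimes_j(t+\chi_j)$. For $A,A'\in\cA^{\otimes N}$ we write
$A\preceq A'$ if
$$
T_\chi(WAW')\le T_\chi(WA'W')
$$
for all such families and all words $W,W'$. This relation is transitive.
It is preserved by sums, by limits and by multiplication with elements of
$\cK$ from either side. Consequently, inequalities between elements of
$\cK$ may be multiplied together.

\begin{lemma}\label{lem_order}
If $W$ is a one-level word and $\chi$ is small, then
$|\chi(W)|\le t(W)/2$. In particular $A\succeq0$ for all $A\in\cK$.
Moreover, with $C_0:=6/(1+c)$,
\begin{align}
q_kq_j^*\preceq q_j^*q_k+C_01_{j=k\ge1},\quad(\forall j,k\in\{0,\dots,N\}).
\label{eq_commutation}
\end{align}
\end{lemma}

\begin{proof}
A one-level word $W=m\oplus s$ is either
$e^{r\s}=\mathrm{diag}(e^r,e^{-r})\oplus1$, or it has $s=0$ and
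non-negative entries. In both cases, by \eqref{eq_cosh},
$$
0\le m_{11},\,m_{22},\,s\le m_{11}+m_{22}\le\frac2{1+c}t(W).
$$
This proves the first claim and also $t(qq^*W)=m_{22}\le\frac2{1+c}t(W)$.
For one-level words $W,W'$ the cyclicity of $t$ now yields
$$
(t+\chi)(Wqq^*W')\le\frac32t(qq^*W'W)\le\frac3{1+c}t(WW')\le C_0(t+\chi)(WW').
$$
Thus $q_jq_j^*\preceq C_0$ for $j\ge1$, which gives
\eqref{eq_commutation} for $j=k\ge1$. In the other cases $q_k$ and
$q_j^*$ commute.
\end{proof}

\begin{lemma}\label{lem_dyson}
Let $Q=\sum_{j,k=0}^NJ_{jk}q_j^*q_k$ with $J_{jk}>0$, and let
$C_1:=4\sup_\bk\|E(\bk)\|$.
\begin{enumerate}[(i)]
\item\label{item_trotter}
For $\tau>0$ we have $e^{-\tau(K_0-Q)}\in\cK$ and
$$
e^{-\tau K_0}\exp(\tau e^{-C_1\tau}Q)\preceq e^{-\tau(K_0-Q)}
\preceq e^{-\tau K_0}\exp(\tau e^{C_1\tau}Q).
$$
\item\label{item_convex}
$T(e^{-\beta(K_0-Q)})$ is positive, and its logarithm is a convex function
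of the variables $\log J_{jk}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Dyson series reads
\begin{align*}
&e^{-\tau(K_0-Q)}=e^{-\tau K_0}\sum_{n=0}^\infty
\int_{\tau>x_1>\dots>x_n>0}dx_1\cdots dx_n\,Q(x_1)\cdots Q(x_n),\\
&Q(x):=e^{xK_0}Qe^{-xK_0}=\sum_{j,k}e^{2x(\la_j-\la_k)}J_{jk}q_j^*q_k.
\end{align*}
The factors $e^{2x(\la_j-\la_k)}$ lie between $e^{-C_1\tau}$ and
$e^{C_1\tau}$, which proves \eqref{item_trotter}. By Lemma
\ref{lem_order}, $T(e^{-\beta(K_0-Q)})$ is a power series in the $J_{jk}$
with non-negative coefficients and constant term
$\prod_{j=1}^Nz(\la_j,0)>0$. H\"older's inequality gives the convexity.
\end{proof}

\section{Estimation of the partition function}\label{sec_estimation}

Both bounds cut $[0,\beta]$ into $M$ intervals of length $\tau=\beta/M$.
The number $M$ stays fixed while $L\to\infty$.

\subsection{The lower bound}

\begin{proposition}\label{prop_lower}
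$\displaystyle\liminf_{L\to\infty}L^{-d}\log Z\ge\beta f(u_*)$.
\end{proposition}

\begin{proof}
Fix $u>0$ and $M\in\N$. With $p:=q+\kappa/b\in\cA$ we have
$P=\sum_{j=1}^Np_j$. Put
$$
p^{(0)}:=1,\quad p^{(1)}:=\tau up^*,\quad p^{(-1)}:=\tau up,\quad
\Lambda:=e^{C_1\tau}\tau u^2L^d/g.
$$
In $(P^*P)^k$ keep only the products that involve $2k$ distinct levels.
Each of them occurs $(k!)^2$ times. Since $k!\Lambda^{-k}\ge e^{-\Lambda}$,
$$
\exp(\tau e^{-C_1\tau}gL^{-d}P^*P)
=\sum_{k=0}^\infty\frac{(\tau u)^{2k}}{k!\Lambda^k}(P^*P)^k
\succeq e^{-\Lambda}\sum_{\substack{x\in\{0,\pm1\}^N\\x_1+\dots+x_N=0}}
\prod_{j=1}^Np_j^{(x_j)}.
$$
Combine this with Lemma \ref{lem_dyson} \eqref{item_trotter}, take the
$M$-th power and apply $T$. The result is
$$
Z\ge e^{-M\Lambda}
\sum_{\substack{\xi_1,\dots,\xi_N\in\{0,\pm1\}^M\\\xi_1+\dots+\xi_N=0}}
\prod_{j=1}^N\omega_j(\xi_j),\qquad
\omega_j(\xi):=t\Bigg(\prod_{n=1}^Me^{-\tau\la_j\s}p^{(\xi(n))}\Bigg)\ge0.
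$$
The total mass of $\omega_j$ is $t(S_j^M)$, where
$S_j:=e^{-\tau\la_j\s}(1+\tau u(p+p^*))$. Let $\xi_1,\dots,\xi_N$ now be
independent random vectors with the laws $\omega_j/t(S_j^M)$. Then
\begin{align}
Z\ge e^{-M\Lambda}\,\Prob(\xi_1+\dots+\xi_N=0)\prod_{j=1}^Nt(S_j^M).
\label{eq_lower}
\end{align}

We show that this probability is not exponentially small. The $\xi_j$ are
centered. Indeed, by cyclicity,
$$
\sum_\xi\xi(n)\omega_j(\xi)=\tau u\,t\big((q^*-q)S_j^{M-1}e^{-\tau\la_j\s}\big)=0,
$$
because $q^*-q$ is antisymmetric and $S_j^{M-1}e^{-\tau\la_j\s}$ is
symmetric.

Let $\be_1,\dots,\be_M$ be the unit vectors of $\Z^M$. Call the vectors
$0$ and $\be_n-\be_{n'}$ $(n\neq n')$ \emph{elementary}, and if
$\kappa>0$, also the vectors $\pm\be_n$. Their weights under $\omega_j$
are at least $2+2c$, $(\tau u)^2e^{-\beta|\la_j|}$ and
$(2+2c)\tau u\kappa/b$, respectively. So $\xi_j$ takes each elementary
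value with probability at least some $\delta>0$ that is independent of
$j$ and $L$.

Let $r:=\lceil2M\sqrt N\rceil$, which is less than $N$ for large $L$, and
let $\Sigma:=\sum_{j>r}\xi_j$. Each coordinate of $\Sigma$ has mean zero
and variance at most $N$. Hence $\Ex\|\Sigma\|_1\le M\sqrt N$, and
$\|\Sigma\|_1\le r$ with probability at least $1/2$. In that event
$-\Sigma$ is a sum of $r$ elementary vectors. For $\kappa>0$ this is
clear. For $\kappa=0$ it holds because $\omega_j(\xi)=0$ unless
$\sum_n\xi(n)=0$, so that the coordinates of $\Sigma$ add up to zero. By
independence, the probability in \eqref{eq_lower} is at least
$\delta^r/2$.

Since $r/L^d\to0$, we obtain
$$
\liminf_{L\to\infty}\frac{\log Z}{L^d}\ge-e^{C_1\tau}\frac{\beta u^2}g
+\liminf_{L\to\infty}\frac1{L^d}\sum_{j=1}^N\log t(S_j^M).
$$
By the Lie product formula, $t(S_j^M)\to e^{2\beta u\kappa/b}z(\la_j,u)$
as $M\to\infty$, uniformly for bounded $\la_j$. By \eqref{eq_riemann} the
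right-hand side therefore tends to $\beta f(u)$. Finally let $u\to u_*$.
\end{proof}

\subsection{General estimation}\label{subsec_general}

The upper bound has to produce correlation functions as well, so we prove
it with an artificial term in the interaction. For $\eps\in(0,1]$ and
$w,w'\in[0,1]^{N+1}$ let
\begin{align}
Q:=gL^{-d}(P^*P+\eps P_w^*P_{w'}),\quad\text{that is,}\quad
J_{jk}=gL^{-d}(1+\eps w_jw_k').\label{eq_Q}
\end{align}
The first lemma decouples the levels, and the second estimates one level.

\begin{lemma}\label{lem_normal}
For $\tau\in(0,\beta]$ there is $\tau'\in[\tau,(1+C\tau)\tau]$ such that
$$
e^{-\tau(K_0-Q)}\preceq e^{-\tau K_0}\,\Ex\prod_{j=0}^N
e^{(|\zeta|+w_j|\zeta'|)q_j^*}e^{(|\zeta|+w_j'|\zeta'|)q_j}.
$$
Here $\zeta,\zeta'$ are independent rotation invariant complex Gaussian
variables with $\Ex|\zeta|^2=\tau'gL^{-d}$ and
$\Ex|\zeta'|^2=\eps\tau'gL^{-d}$.
\end{lemma}

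\begin{proof}
Consider the normal ordered powers $Q_0:=1$ and
$$
Q_n:=\sum_{j_1,k_1,\dots,j_n,k_n}J_{j_1k_1}\cdots J_{j_nk_n}\,
q_{j_1}^*\cdots q_{j_n}^*q_{k_1}\cdots q_{k_n}\in\cK.
$$
As $gL^{-d}\le J_{jk}\le2gL^{-d}$, we have
$C_0\sum_{k=1}^NJ_{jk}J_{kl}\le C_2J_{jl}$ with $C_2:=4bgC_0$. In $QQ_n$,
move the annihilation operator of $Q$ to the right past the $n$ creation
operators of $Q_n$ by \eqref{eq_commutation}. Each of the $n$
contractions is bounded by $C_2Q_n$, so
$$
QQ_n\preceq Q_{n+1}+nC_2Q_n.
$$
Put $r(x):=(e^{C_2x}-1)/C_2$ and $R(x):=\sum_nr(x)^nQ_n/n!$ for $x\ge0$.
From $r'=1+C_2r$ we get
$$
R'(x)=\sum_{n=0}^\infty\frac{r(x)^n}{n!}(Q_{n+1}+nC_2Q_n)\succeq QR(x).
$$
Thus $\frac d{dy}(e^{(x-y)Q}R(y))\succeq0$ for $0\le y\le x$, and
integration gives $e^{xQ}\preceq R(x)$.

Take $x:=\tau e^{C_1\tau}$ and $\tau':=r(x)$. Apply the identity
$\Ex e^{\zeta y+\bar\zeta y'}=e^{yy'\Ex|\zeta|^2}$ and its analogue for
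$\zeta'$ as identities of power series, with all creation operators
written on the left. This shows that
$$
R(x)=\Ex\,e^{\zeta P^*+\zeta'P_w^*}e^{\bar\zeta P+\bar\zeta'P_{w'}}.
$$
The integrand is a power series in $\zeta,\bar\zeta,\zeta',\bar\zeta'$
with coefficients in $\cK$. The expectation of each monomial is real and
at most the expectation of its modulus. So replacing the four variables
by their moduli gives an upper bound for $R(x)$ in the order $\preceq$.
Lemma \ref{lem_dyson} \eqref{item_trotter} completes the proof.
\end{proof}

\begin{lemma}\label{lem_level}
Let $\eps\in(0,1]$, $M\ge\eps^{-2}$, $\tau=\beta/M$,
$|\la|\le\sup_\bk\|E(\bk)\|$ and $w,w'\in[0,1]$, and let $\chi$ be small.
Given $u_n,v_n\ge0$ $(n=1,\dots,M)$, put
$u:=(\frac1M\sum_nu_n^2)^{1/2}$, $v:=(\frac1M\sum_nv_n^2)^{1/2}$ and
$$
\Pi:=\prod_{n=1}^Me^{-\tau\la\s}e^{\tau(u_n+\eps wv_n)q^*}e^{\tau(u_n+\eps w'v_n)q}.
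$$
Then
\begin{align*}
\log(t+\eps\chi)(\Pi)\le{}&\log z(\la,u)+\eps\chi(B(\la,u))\\
&+\eps\beta v(w+w')\frac u2G(\la,u)+C\eps^2(1+u^2+v^2).
\end{align*}
\end{lemma}

\begin{proof}
We have $\Pi=m\oplus1$ with $\det m=1$. In this proof $\s,q,q^*$ denote
their $2\times2$ blocks. Let $\alpha,\alpha'$ be the coefficients of
$\chi$, and define $\nu,\nu'$ by $e^{2\nu}=1+\eps\alpha$ and
$\nu'=\eps\alpha'$. Then
\begin{align}
(t+\eps\chi)(\Pi)=e^\nu\Tr(e^{\nu\s}m)+2c+\nu'.\label{eq_level_trace}
\end{align}
We spread $e^{\nu\s}$ evenly over the $M$ factors, using
$e^{r\s}q^*e^{-r\s}=e^{2r}q^*$ and $e^{r\s}qe^{-r\s}=e^{-2r}q$. With
$\nu_n:=(1-n/M)\nu$ this gives
\begin{align*}
&e^{\nu\s}m=\prod_{n=1}^Me^{r\s}e^{x_nq^*}e^{y_nq},\qquad r:=\frac{\nu-\beta\la}M,\\
&x_n:=e^{2\nu_n}\tau(u_n+\eps wv_n),\qquad y_n:=e^{-2\nu_n}\tau(u_n+\eps w'v_n).
\end{align*}
Put $\bar w:=(w+w')/2$. As $|\nu_n|\le C\eps$ and
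$\cosh2\nu_n\le1+C\eps^2$,
$$
0\le\frac{x_n+y_n}2\le\tau(u_n+\eps\bar wv_n)+C\eps^2\tau(u_n+v_n).
$$

For all real $r,x,y$, with $\ell^2:=r^2+x^2+y^2$,
\begin{align}
\log\|e^{r\s}e^{xq^*}e^{yq}\|\le\sqrt{r^2+(x+y)^2/4}+C\ell^2.\label{eq_norm}
\end{align}
Indeed, if $\ell^2\ge1$, the left-hand side is at most
$|r|+|x|+|y|\le2\ell^2$. If $\ell^2\le1$, the matrix $A$ inside the norm
satisfies $A^*A=1+2r\s+(x+y)(q+q^*)+O(\ell^2)$, and the linear term has
norm $\sqrt{4r^2+(x+y)^2}$.

Sum \eqref{eq_norm} over the $M$ factors. The quadratic errors add up to
at most $CM^{-1}(1+u^2+v^2)$, and $M^{-1}\le\eps^2$. The inequalities of
Cauchy-Schwarz and Minkowski then give
\begin{align*}
\log\|e^{\nu\s}m\|
&\le\sum_{n=1}^M\sqrt{r^2+\tau^2(u_n+\eps\bar wv_n)^2}+C\eps^2(1+u^2+v^2)\\
&\le\sqrt{(\nu-\beta\la)^2+\beta^2(u+\eps\bar wv)^2}+C\eps^2(1+u^2+v^2).
\end{align*}
The trace of a matrix is at most the sum of its singular values. Since
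the determinant is $1$, this means
$\Tr(e^{\nu\s}m)\le2\cosh(\log\|e^{\nu\s}m\|)$.

By \eqref{eq_cosh} and the smallness of $\chi$,
\begin{align}
2e^\nu\cosh x+2c+\nu'\ge\frac{1+c}2\cosh x,\quad(\forall x\in\R),
\label{eq_denominator}
\end{align}
and the same holds along the segment from $(0,0)$ to $(\nu,\nu')$. So the
logarithm of the left-hand side is $C$-Lipschitz in $x$. Hence
\eqref{eq_level_trace} yields
\begin{align*}
&\log(t+\eps\chi)(\Pi)\le\Psi(u+\eps\bar wv,\nu,\nu')+C\eps^2(1+u^2+v^2),\\
&\Psi(y,\nu,\nu'):=\log\big(\Tr e^{\nu(1+\s)-\beta\la\s+\beta y(q+q^*)}+2c+\nu'\big).
\end{align*}
By \eqref{eq_duhamel} and \eqref{eq_denominator}, the second derivatives
of $\Psi$ are bounded by $C$ along that segment, uniformly in $y$. Write
$B(\la,u)=m'\oplus s'$. At the point $(u,0,0)$,
$$
\Psi=\log z(\la,u),\quad\partial_y\Psi=\beta uG(\la,u),\quad
\partial_\nu\Psi=2m'_{11},\quad\partial_{\nu'}\Psi=s'.
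$$
Since $2\nu=\eps\alpha+O(\eps^2)$, Taylor's formula gives the claim.
\end{proof}

\subsection{The upper bound with the artificial terms}\label{subsec_upper}

With $Q$ as in \eqref{eq_Q} and a family $\chi$ of small functionals, set
\begin{align*}
&Z_\eps:=T_{\eps\chi}(e^{-\beta(K_0-Q)}),\qquad
\mu(w,u):=\kappa w_0+\frac1{L^d}\sum_{j=1}^Nw_j\frac u2G(\la_j,u),\\
&\cO(u):=\frac{\beta g}4(\mu(w,u)+\mu(w',u))^2+\frac1{L^d}\sum_{j=1}^N\chi_j(B(\la_j,u)).
\end{align*}
By the bounds at the end of Subsection \ref{subsec_pair}, the functions
$\mu(w,\cdot)$ and $\cO$ are bounded by $C$ and are $C$-Lipschitz.

\begin{proposition}\label{prop_upper}
We have
\begin{align}
\lim_{L\to\infty}L^{-d}\log Z=\beta f(u_*).\label{eq_pressure}
\end{align}
Moreover, let $w,w',\chi$ depend on $L$ in any way. Then, as
$\eps\searrow0$,
\begin{align}
\limsup_{L\to\infty}\left(\frac1{L^d}\log\frac{Z_\eps}Z-\eps\cO(u_*)\right)\le o(\eps).
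\label{eq_response}
\end{align}
\end{proposition}

\begin{proof}
Let $M:=\lceil\eps^{-2}\rceil$. Apply Lemma \ref{lem_normal} to each of
the $M$ factors $e^{-\tau(K_0-Q)}$, with independent Gaussian variables
$\zeta_n,\zeta_n'$. Write $|\zeta_n|=\tau u_n$ and
$|\zeta_n'|=\eps\tau v_n$, and let $u,v$ be the quadratic means as in
Lemma \ref{lem_level}. Under the expectation, $T_{\eps\chi}$ factorizes
over the levels. Each level is estimated by Lemma \ref{lem_level}, and
the scalar factors with $j=0$ contribute at most
$\exp(\beta\kappa L^d(2u+\eps(w_0+w_0')v))$. Therefore
$Z_\eps\le\Ex e^{L^d\Theta(u,v)}$, where
\begin{align*}
\Theta(u,v):={}&2\beta\kappa u+\frac1{L^d}\sum_{j=1}^N
\big(\log z(\la_j,u)+\eps\chi_j(B(\la_j,u))\big)\\
&+\eps\beta v(\mu(w,u)+\mu(w',u))+C\eps^2(1+u^2+v^2).
\end{align*}
The random variable
$$
\Xi:=\sum_{n=1}^M\left(\frac{|\zeta_n|^2}{\Ex|\zeta_n|^2}
+\frac{|\zeta_n'|^2}{\Ex|\zeta_n'|^2}\right)
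=\frac\tau{\tau'}\cdot\frac{\beta L^d}g(u^2+\eps v^2)
$$
is a sum of $2M$ independent exponential variables of mean $1$. So
$\Ex e^{(1-\eps^2)\Xi}=\eps^{-4M}$, which does not depend on $L$. Also
$(1-\eps^2)\tau/\tau'\ge1-C\eps^2$. It follows that
\begin{align*}
\frac{\log(\eps^{4M}Z_\eps)}{L^d}
&\le\sup_{u,v\ge0}\left(\Theta(u,v)-\frac\beta g(u^2+\eps v^2)+C\eps^2(u^2+v^2)\right)\\
&\le\sup_{u\ge0}\big(\beta f_L(u)+\eps\cO(u)+C\eps^2(1+u^2)\big)
\end{align*}
for small $\eps$. In the second step we maximized a quadratic polynomial
in $v$, and
$$
f_L(u):=-\frac{u^2}g+2\kappa u+\frac1{\beta L^d}\sum_{j=1}^N\log z(\la_j,u).
$$

Since $f_L(u)\le C-u^2/(2g)$ and $f_L(0)\ge-C$, the last supremum may be
restricted to a compact interval that is independent of $L$ and of small
$\eps$. On that interval the $f_L$ are uniformly Lipschitz, so by
\eqref{eq_riemann} they converge uniformly to $f$. Hence
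$$
\limsup_{L\to\infty}\left(\frac{\log Z_\eps}{L^d}-\eps\cO(u_*)\right)
\le\max_{u\ge0}\big(\beta f(u)+C\eps|u-u_*|\big)+C\eps^2.
$$
As $\eps\searrow0$, the maximum points on the right converge to $u_*$,
because $u_*$ is the only maximum point of $f$. So the right-hand side is
$\beta f(u_*)+o(\eps)$. For $w=w'=0$ and $\chi=0$ we have $Z_\eps=Z$ and
$\cO=0$. With Proposition \ref{prop_lower} this proves
\eqref{eq_pressure}, and \eqref{eq_response} follows by subtraction.
\end{proof}

\section{Proof of the theorem}\label{sec_proof}

\subsection{Factorization of correlations}

The bound \eqref{eq_response} is one-sided. For pair operators the other
side comes from a sum rule, and for densities from changing the sign of
$\chi$.

\begin{lemma}\label{lem_pair}
Let $w,w'\in[0,1]^{N+1}$ depend on $L$ in such a way that
$\mu(w,u_*)\to\mu$ and $\mu(w',u_*)\to\mu'$. Then
$L^{-2d}\<P_w^*P_{w'}\>\to\mu\mu'$.
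\end{lemma}

\begin{proof}
We begin with $w=w'=\one$. By \eqref{eq_riemann} and \eqref{eq_f_prime},
$$
\mu(\one,u_*)\to\kappa+\frac{u_*}2I(u_*)=\frac{u_*}g.
$$
Keep $\kappa$ fixed. By Lemma \ref{lem_dyson} \eqref{item_convex},
$L^{-d}\log Z$ is convex in $\log g$. By cyclicity its derivative is
$\beta gL^{-2d}\<P^*P\>$. When $g$ is changed to $g'$, the increment of
$\max f$ lies between $u_*(g)^2(1/g-1/g')$ and $u_*(g')^2(1/g-1/g')$. As
$u_*$ is continuous, the limit $\beta\max f$ in \eqref{eq_pressure} has
the derivative $\beta u_*^2/g$ with respect to $\log g$. If
differentiable convex functions converge pointwise on an open interval to
a differentiable function, then their derivatives converge to its
derivative (see \cite{G}). Thus $L^{-2d}\<P^*P\>\to(u_*/g)^2$, as
claimed.

For general $w,w'$ take $\chi=0$. A convex function lies above its
tangent plane, and $\<q_j^*q_k\>\ge0$. So Lemma \ref{lem_dyson}
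\eqref{item_convex} gives
$$
\log\frac{Z_\eps}Z\ge\frac{\beta g}{L^d}\sum_{j,k=0}^N\<q_j^*q_k\>\log(1+\eps w_jw_k')
\ge\frac{\beta g}{L^d}\log(1+\eps)\<P_w^*P_{w'}\>.
$$
Insert this into \eqref{eq_response}, divide by $\eps$ and let
$\eps\searrow0$. We find that
$\limsup_LL^{-2d}\<P_w^*P_{w'}\>\le(\mu+\mu')^2/4$. Applied to $xw$ and
$x'w'$ with $x,x'\in(0,1]$, this bounds the same upper limit by
$(x\mu+x'\mu')^2/(4xx')$. Taking the infimum over $x,x'$,
\begin{align}
\limsup_{L\to\infty}L^{-2d}\<P_w^*P_{w'}\>\le\mu\mu'.\label{eq_one_sided}
\end{align}
Now expand $P^*P=(P_w+P_{\one-w})^*(P_{w'}+P_{\one-w'})$. Each of the four
terms obeys its own version of \eqref{eq_one_sided}. The four upper
bounds add up to $(u_*/g)^2$, which is the limit of the sum. Hence each
term converges to its upper bound.
\end{proof}

Let $\chi,\chi'$ be functionals on $\cA$ and let $j\neq k$. Form the
tensor product with $\chi$ in place $j$, $\chi'$ in place $k$ and $t$
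elsewhere, and denote its value at $e^{-\beta K}/Z$ by
$[\chi,\chi']_{jk}$.

\begin{lemma}\label{lem_density}
Let $\chi_1,\dots,\chi_N$ be small functionals depending on $L$ in such a
way that $L^{-d}\sum_j\chi_j(B(\la_j,u_*))\to\nu$. Then
$L^{-2d}\sum_{j\neq k}[\chi_j,\chi_k]_{jk}\to\nu^2$.
\end{lemma}

\begin{proof}
Since $e^{-\beta K}\in\cK$, Lemma \ref{lem_order} shows that
$$
\Prob(\xi):=\frac1Z\Bigg(\bigotimes_{j=1}^N\frac{t+\xi_j\chi_j}2\Bigg)(e^{-\beta K}),
\quad(\xi\in\{1,-1\}^N)
$$
is a probability distribution. Summing over the signs, we see that
$$
\Ex\,\xi_j\xi_k=[\chi_j,\chi_k]_{jk}\quad(j\neq k),\qquad
\Ex\prod_{j=1}^N(1\pm\eps\xi_j)=\frac{T_{\pm\eps\chi}(e^{-\beta K})}Z.
$$
Put $S:=L^{-d}\sum_j\xi_j$. Use $1+x\ge e^{x-x^2}$ $(|x|\le1/2)$ and
\eqref{eq_response} with $w=w'=0$ and the families $\pm\chi$. This gives
$$
\limsup_{L\to\infty}L^{-d}\log\Ex e^{\pm\eps L^d(S-\nu)}\le o(\eps).
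$$
For any $\delta>0$, Markov's inequality with a sufficiently small $\eps$
now shows that $\Prob(|S-\nu|>\delta)\to0$. As $|S|\le b$, we get
$\Ex S^2\to\nu^2$. The diagonal terms contribute only $NL^{-2d}\to0$ to
$\Ex S^2$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm_main}]
\eqref{item_positive}: Combine \eqref{eq_Z} with Lemma \ref{lem_dyson}
\eqref{item_convex}.

\eqref{item_energy}: Here $\kappa=0$ and $u_*=\D$. By \eqref{eq_Z},
\eqref{eq_riemann} and \eqref{eq_pressure} the limit equals
$D_d\int_{\G^*_\infty}d\bk\,\Tr E(\bk)-f(\D)$, which is the stated
expression.

\eqref{item_density}: For $\kappa=0$ the sum over $X,Y$ is $\<P^*P\>$.
Apply Lemma \ref{lem_pair} with $w=w'=\one$, where $\mu=\mu'=\D/g$.

\eqref{item_SSB}: Define $w^X$ by $w_0^X:=0$ and
$w_j^X:=L^d\varphi_j(X)^2/2$ for $j\ge1$. By Lemma \ref{lem_basis},
$w^X\in[0,1]^{N+1}$ and
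$$
2\mu(w^X,u_*)\to\Phi_\rho(u_*).
$$
Let $w^\circ:=(1,0,\dots,0)$, so that $P_{w^\circ}=\kappa L^d$ and
$\mu(w^\circ,u_*)=\kappa$. Substitute
$\psi_{X\ua}=\sum_j\varphi_j(X)a_{j\ua}$ and its analogue for $\da$. The
operator $\sH+i\theta\sS_z+\sF$ commutes with every $n_{j\ua}-n_{j\da}$.
So only monomials that conserve all these quantities have non-zero
expectation. For $\gamma>0$, Lemma \ref{lem_pair} thus gives
$$
\<\psi_{X\ua}^*\psi_{X\da}^*\>=-\sum_{j=1}^N\varphi_j(X)^2\<q_j^*\>
=-\frac2{\kappa L^{2d}}\<P_{w^X}^*P_{w^\circ}\>\to-\Phi_\rho(u_*).
$$
Exchanging $w^X$ and $w^\circ$ gives the same limit for
$\<\psi_{X\da}\psi_{X\ua}\>$. By Lemma \ref{lem_gap}, $u_*\to\D$ as
$\gamma\searrow0$.

\eqref{item_ODLRO}: Let $\kappa=0$ and $y_j:=\varphi_j(X)\varphi_j(Y)$.
The monomial $a_{j\ua}^*a_{k\da}^*a_{k'\da}a_{j'\ua}$ obeys the
conservation laws only if $j=k$ and $j'=k'$, or if $j=j'$ and $k=k'$.
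Hence
\begin{align}
\<\psi_{X\ua}^*\psi_{X\da}^*\psi_{Y\da}\psi_{Y\ua}\>
=\frac4{L^{2d}}\<P_{w^X}^*P_{w^Y}\>+\sum_{j\neq k}y_jy_k\<n_{j\ua}n_{k\da}\>.
\label{eq_four}
\end{align}
By Lemma \ref{lem_pair} the first term converges to
$\Phi_\rho(\D)\Phi_\eta(\D)$.

For the second term define
$$
\chi^1(m\oplus s):=m_{11}+cs,\qquad\chi^2(m\oplus s):=\sin(\beta\theta/2)s.
$$
Inserting $n_\ua$ into the twisted trace of one level turns $t$ into
$m_{11}+e^{-i\beta\theta/2}s$, that is, into $\chi^1-i\chi^2$. Inserting
$n_\da$ turns it into $\chi^1+i\chi^2$. Thus
$\<n_{j\ua}n_{k\da}\>=[\chi^1-i\chi^2,\chi^1+i\chi^2]_{jk}$. The
imaginary part is antisymmetric in $(j,k)$, so the second term of
\eqref{eq_four} equals
$$
\sum_{l=1}^2\sum_{j\neq k}y_jy_k[\chi^l,\chi^l]_{jk}.
$$
Since $L^d|y_j|\le2$, the functionals $\frac{1+c}{16}L^dy_j\chi^l$ are
small. Put $h_l(\la):=\chi^l(B(\la,\D))$. By Lemma \ref{lem_density} and
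\eqref{eq_riemann}, the second term converges as $L\to\infty$ to
$$
\sum_{l=1}^2\left(D_d\int_{\G_\infty^*}d\bk\,
e^{i\<\bx-\by,\bk\>}h_l(E(\bk))(\rho,\eta)\right)^2.
$$
This tends to $0$ as $\|\bx-\by\|\to\infty$ by the Riemann-Lebesgue
lemma.

Claim \eqref{item_gap} was settled in Subsection \ref{subsec_model}.
\end{proof}

\section*{List of Notations}
\begin{center}
\begin{tabular}{lll}
Notation & Description & Reference\\
\hline
$g$, $c$ & $|U|$, $\cos(\beta\theta/2)$ & Subsection \ref{subsec_model}\\
$z$, $G$, $I$, $\Phi_\rho$ & mean-field functions & Subsection \ref{subsec_model}\\
$f$, $u_*$ & variational function, its maximum point & Lemma \ref{lem_gap}\\
$N$, $\kappa$ & $bL^d$, $\gamma/g$ & Section \ref{sec_formulation}\\
$\la_j$, $\varphi_j$ & eigenvalues and eigenvectors of $\sE$ & Lemma \ref{lem_basis}\\
$q_j$, $P_w$ & pair operators, their weighted sum & Subsection \ref{subsec_pair}\\
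$t$, $T$ & twisted trace on one level, on all levels & Subsection \ref{subsec_pair}\\
$B(\la,u)$ & one level in a constant pair field & Subsection \ref{subsec_pair}\\
$\cK$, $T_\chi$, $\preceq$ & cone, perturbed trace, order relation & Subsection \ref{subsec_positivity}\\
$Z_\eps$ & partition function with artificial terms & Subsection \ref{subsec_upper}\\
$\mu(w,u)$ & mean-field value of $L^{-d}P_w$ & Subsection \ref{subsec_upper}
\end{tabular}
\end{center}

\end{document}
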